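\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\Fc}{\mathcal F^{\mathrm{cen}}}
\newcommand{\Sc}{\mathcal S^{\mathrm{cen}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short variational construction of von K\'arm\'an vortex streets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler equation, von K\'arm\'an vortex street, vortex patch, energy maximizer}
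\subjclass[2020]{Primary 76B47; Secondary 35Q35}

\begin{abstract}
Jeong, Qin and Woo recently proved that the global maximizers of the kinetic energy on the infinite cylinder, under bounds on the mass, the height and the absolute impulse of the vorticity, are pairs of small vortex patches forming a von K\'arm\'an street. We give a short, self-contained proof of their theorem in full. Concentration follows from a comparison with a single competitor, built by gathering the stray vorticity into two small discs and sliding the two cores to restore the impulse. No Lagrange multiplier has to be constructed or estimated beforehand, and neither a Pohozaev identity nor Talenti's comparison principle is used. The same comparison recovers their compactness theorem and their stability theorem under a support condition.
\end{abstract}

\maketitle

\section{Introduction}

Two staggered rows of vortices of opposite signs, moving together at constant speed, form a von K\'arm\'an vortex street. One period of the street lives on the cylinder $\calC:=\bbT\times\bbR$, $\bbT=\bbR/2\pi\mathbb Z$, where the Euler equation reads
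\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi[\omega],\qquad \psi[\omega]:=G*\omega,
\end{equation}
with $\nabla^\perp=(\partial_2,-\partial_1)$ and
\[
G(x)=-\frac1{4\pi}\log(2\cosh x_2-2\cos x_1).
\]
The model street is the point vortex pair $\frac12\delta_{(0,\mu)}-\frac12\delta_{(\pi,-\mu)}$, $\mu>0$, which travels horizontally with speed $\frac1{8\pi}\tanh\mu$. Jeong, Qin and Woo \cite{JQW} showed that energy maximization selects this configuration, although no symmetry, sign or support condition is imposed on the competitors. The purpose of this paper is to give a simpler proof of their result.

\subsection{Main results}
The \textbf{energy} and the \textbf{impulse} are
\[
E[\omega]:=\frac12\iint_{\calC\times\calC}G(x-y)\omega(x)\omega(y)\,dxdy,\qquad I(\omega):=\int_\calC x_2\omega\,dx .
\]
For $\mu,\eps>0$, consider the admissible class and its centered subclass
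\begin{align*}
\calF&:=\Big\{\omega:\ \|\omega\|_1\le1,\ \|\omega\|_\infty\le\eps^{-2},\ \|x_2\omega\|_1\le\mu,\ \int_\calC\omega\,dx=0\Big\},\\
\Fc&:=\Big\{\omega\in\calF:\ \int_\calC x_2|\omega|\,dx=0,\ I(\omega)\ge0\Big\}.
\end{align*}
We write $M:=\sup_\calF E$, and we denote by $\Sc$ the set of maximizers of $E$ over $\Fc$. Let $B_*\subset\bbR^2$ be the disc of radius $r_*:=1/\sqrt{2\pi}$ about the origin, which has area $1/2$. The following is \cite[Theorem 1.1]{JQW}.

\begin{theorem}[Global maximizer]\label{thm:max}
Fix $\mu>0$ and let $\eps>0$ be sufficiently small. Then $\Sc\neq\emptyset$, and every $\omega_\eps\in\Sc$ satisfies
\[
E[\omega_\eps]=M,\qquad I(\omega_\eps)=\|x_2\omega_\eps\|_1=\mu,\qquad
\omega_\eps=\eps^{-2}\big(\one_{\Omega^\eps_+}-\one_{\Omega^\eps_-}\big).
\]
Here $\Omega^\eps_\pm$ are disjoint, open and simply connected, $\diam\Omega^\eps_\pm\le C(\mu)\eps$, and
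\begin{equation}\label{eq:EL}
\Omega^\eps_\pm=\big\{x:\ \pm x_2>0,\ \ \pm(\psi[\omega_\eps]-W_\eps x_2)>\gamma_{\pm,\eps}\big\}
\end{equation}
for some $W_\eps,\gamma_{\pm,\eps}>0$. The function $\omega_\eps(x_1-W_\eps t,x_2)$ solves \eqref{eq:Euler}. As $\eps\to0^+$, for any choice of the maximizers:
\begin{itemize}
\item $W_\eps\to\frac1{8\pi}\tanh\mu$;
\item after a common horizontal translation, $\Omega^\eps_+$ shrinks to $(0,\mu)$ and $\Omega^\eps_-$ shrinks to $(\pi,-\mu)$;
\item the centroid $p^\eps_\pm$ of $\Omega^\eps_\pm$ belongs to $\Omega^\eps_\pm$, and $A^\eps_\pm:=(\Omega^\eps_\pm-p^\eps_\pm)/\eps$ satisfies $|A^\eps_\pm\triangle B_*|\to0$.
\end{itemize}
\end{theorem}

With little extra work, the proof also gives \cite[Theorems 1.2 and 1.3]{JQW}. Let $\calO$ be the set of all translates of elements of $\Sc$, and put $d(\theta):=\inf_{\omega\in\calO}\|\theta-\omega\|_1+|I(\theta)-\mu|$. In both statements, $\mu$ is fixed and $\eps$ is sufficiently small.

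\begin{theorem}[Compactness]\label{thm:compact}
Suppose that $\int\omega_n=\int x_2|\omega_n|=0$, $I(\omega_n)\ge0$, $E[\omega_n]\to M$, and
\[
\|\omega_n\|_1\le1+o(1),\qquad \|\omega_n\|_\infty\le\eps^{-2}+o(1),\qquad\|x_2\omega_n\|_1\le\mu+o(1).
\]
Then a subsequence of $\{\omega_n\}$ converges in $L^1$ to an element of $\Sc$.
\end{theorem}

\begin{theorem}[Stability with support condition]\label{thm:stab}
Let $c_0:=\frac12\tanh(\mu/2)$. For each $\eta>0$ there is $\delta=\delta(\eta,\mu,\eps)>0$ with the following property. Let $\theta$ solve \eqref{eq:Euler} with $\theta(0)=\eps^{-2}(\one_{P_+}-\one_{P_-})$, where $P_\pm$ are disjoint sets of area $\eps^2/2$. Suppose that $d(\theta(0))<\delta$, and that $\supp\theta(t)$ has vertical diameter at most $c_0|\log\eps|$ for all $t$ in an interval $J\ni0$. Then $\sup_{t\in J}d(\theta(t))<\eta$.
\end{theorem}

The tilted streets of \cite[Theorem 1.5]{JQW} come from a different variational problem, which we do not treat.

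\subsection{Mathematical literature}
The point vortex model is due to von K\'arm\'an \cite{Kar}. Keady \cite{Kea} studied unstaggered streets variationally. Garc\'ia \cite{Gar} desingularized point vortex streets into patches, and Cao--Qin--Zhan--Zou \cite{CQZZ} into $C^1$ solutions, both by perturbative methods. The characterization by global energy maximization is due to \cite{JQW}, and we know of no other proof of it.

The standard way to prove concentration of energy maximizers goes back to Turkington \cite{Tur}. One derives the Euler--Lagrange equation, shows that the threshold $\gamma$ in it is as large as the energy predicts, and deduces that the support is small. See Cao--Wang \cite{CW} for two signs in a bounded domain, and Wang \cite{Wang} for concentrated vortex pairs with prescribed impulse.

The proof in \cite{JQW} follows this order, which is costly for the class $\calF$. Four multipliers $W_\pm,\gamma_\pm$ are constructed from perturbations near the boundaries of the patches, and are related by coupled variations. The thresholds can be estimated only once $W=O(1)$ is known. That bound is the key step of \cite{JQW}. It requires a Pohozaev identity, Talenti's principle on the cylinder, and a trace estimate for the line source which the weight $|x_2|$ creates on the axis.

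\subsection{Ideas of the proof}
We prove concentration first and differentiate afterwards. Put
\[
L:=\frac1{4\pi}\log\frac1\eps .
\]
If $\omega\in\calF$ has nearly maximal energy, then $\pm\psi[\omega]\ge L-C_1$ on some disc of radius $\eps$ in $\{|x_2|\le C_1\}$. For any fixed $K$, the set $\{\pm\psi[\omega]\ge L-C_1-K\}$ has diameter $O(\eps)$. For each sign, we delete the vorticity outside this set, and add vorticity in the disc until the mass is $1/2$. Let $m$ be the total mass added. We then slide the two cores vertically until the impulse is $\mu$. The effects are as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{0.9\linewidth}{@{}lXX@{}}
\toprule
& Energy & Absolute impulse\\
\midrule
\textbf{Gathering} & gains at least $Km$, by convexity & becomes at most $\mu+C_1m$\\
\textbf{Sliding} & loses at most $C_0C_1m$ & becomes $\mu$\\
\bottomrule
\end{tabularx}
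\end{center}

\noindent
The constants $C_0$ and $C_1$ do not depend on $K$, so the choice $K=C_0C_1+1$ gives $m\le M-E[\omega]$. This one inequality yields existence, mass saturation, vertical confinement and the diameter bound. The cores of a centered maximizer are then far from the axis and from each other. We can therefore vary one core while sliding the other, which gives \eqref{eq:EL} with an explicit formula for $W$.

Neither move is new by itself. Moving vorticity to where the stream function is large, and using the convexity of $E$, is a device of Burton \cite{Bur87,Bur21}. Repairing a constraint at linear cost is familiar from volume-fixing variations in isoperimetric problems \cite{Mag}. Both moves also occur in \cite[Proposition 5.9, Lemmas 6.9 and 6.11]{JQW}, for impulse saturation and stability, where they rely on the concentration and multiplier estimates proved earlier. Our observation is that, combined as above, they need none of those estimates and can replace them. The two-point bound \eqref{eq:two} is a variant of the computation in \cite[Lemma 4.9]{JQW}. The rescaling argument in \S\ref{sec:street} is Turkington's, arranged essentially as in \cite[\S5]{JQW}.

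Apart from basic facts on Sobolev functions, the only result quoted in the proof of Theorem \ref{thm:max} is the Riesz rearrangement inequality with its equality case.

\subsection{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:prelim} contains elementary bounds for the stream function and the energy.
\item In \S\ref{sec:vari} we prove existence and concentration, and then derive \eqref{eq:EL}.
\item In \S\ref{sec:street} we let $\eps\to0$ and finish the proof of Theorem \ref{thm:max}.
\item \S\ref{sec:stab}, which is not needed for Theorem \ref{thm:max}, proves Theorems \ref{thm:compact} and \ref{thm:stab}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\mu$ is fixed, all constants depend only on $\mu$, and $\eps$ is small in terms of $\mu$. We write $|x-y|$ for the distance in $\calC$, $\supp$ for the essential support, $e_1,e_2$ for the coordinate vectors, and $\log_+:=\max\{\log,0\}$. With $\omega_\pm:=\max\{\pm\omega,0\}$, every $\omega\in\calF$ has $\int\omega_+=\int\omega_-\le1/2$.

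\subsection{Green's function}
The function $G$ is even in each variable. Since $2\cosh x_2-2\cos x_1=|2\sin(z/2)|^2$ for $z=x_1+ix_2$, we have
\begin{equation}\label{eq:Gloc}
G(x)=-\frac1{2\pi}\log|x|+R(x)\quad\text{for }|x|\le1,\qquad R\text{ smooth},\quad R(0)=0.
\end{equation}
For $|x|\ge1$, the quantity $2\cosh x_2-2\cos x_1$ is comparable to $e^{|x_2|}$. Hence, on all of $\calC$,
\begin{equation}\label{eq:Gglob}
G(x)=\frac1{2\pi}\log_+\frac1{|x|}-\frac{|x_2|}{4\pi}+O(1),\qquad|\nabla G(x)|\le C\Big(1+\frac1{|x|}\Big).
\end{equation}
Finally,
\begin{equation}\label{eq:Gmono}
0<-\partial_2G(x)=\frac1{4\pi}\,\frac{\sinh x_2}{\cosh x_2-\cos x_1}\le\frac1{4\pi}\coth\frac{x_2}2\qquad\text{for }x_2>0.
\end{equation}

\subsection{Stream function}

\begin{lemma}\label{lem:stream}
For $\omega\in\calF$, the function $\psi=\psi[\omega]$ satisfies $|\psi|\le L+C$, $|\nabla\psi|\le C/\eps$, and
\begin{equation}\label{eq:two}
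|\psi(x)+\psi(x')|\le L+\frac1{4\pi}\log_+\frac1{|x-x'|}+C\qquad\text{for }x\ne x'.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(x):=\min\{\frac1{2\pi}\log_+\frac1{|x|},2L\}$. The truncation removes the function $\frac1{2\pi}\log_+\frac\eps{|x|}$, whose integral is $\eps^2/4$. Since $\omega$ has mean zero,
\[
\Big|\int|x_2-y_2|\,\omega(y)\,dy\Big|=\Big|\int\big(|x_2-y_2|-|x_2|\big)\omega(y)\,dy\Big|\le\mu .
\]
Thus \eqref{eq:Gglob} gives $\psi=k*\omega+O(1)$. As $0\le k\le2L$, it follows that $\pm\psi\le k*\omega_\pm+C\le L+C$. Every $y$ is at distance at least $|x-x'|/2$ from $x$ or from $x'$, so
\[
k(x-y)+k(x'-y)\le2L+\frac1{2\pi}\log_+\frac2{|x-x'|}.
\]
Integrating against $\omega_\pm(y)$ gives \eqref{eq:two}. For the gradient bound, use \eqref{eq:Gglob} and split the integral at $|x-y|=\eps$.
\end{proof}

\subsection{Kinetic energy}
We use two standard properties of $E$. First, $E[\zeta]\ge0$ whenever $\zeta$ is a multiple of an element of $\calF$. Indeed, $\psi=\psi[\zeta]$ is bounded and $-\Delta\psi=\zeta$, so for cutoffs $\chi_n=\chi(x_2/n)$ we have
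$\int\chi_n^2\psi\zeta=\int|\nabla(\chi_n\psi)|^2-\int\psi^2|\nabla\chi_n|^2$, and the last integral tends to zero. Expanding the quadratic form $E$, we obtain
\begin{equation}\label{eq:convex}
E[v]\ge E[\omega]+\int\psi[\omega]\,(v-\omega)\,dx
\end{equation}
for all $v,\omega\in L^1\cap L^\infty$ of mean zero with $x_2v,\,x_2\omega\in L^1$.

Second, $E$ is continuous along sequences which converge weakly-$*$ in $L^\infty$ and are supported in a fixed compact set $Q$. This holds because the products $\omega_n(x)\omega_n(y)$ converge weakly-$*$ and $G(x-y)\in L^1(Q\times Q)$. The same is true of the planar energy
\[
\calE(\rho):=\frac12\int_{\bbR^2}\rho\,U_\rho\,d\xi,\qquad U_\rho:=-\frac1{2\pi}\log|\cdot|*\rho .
\]
We write $\calE(A)$ and $U_A$ when $\rho=\one_A$.

Let $A_\pm\subset\bbR^2$ be sets of area $1/2$ in a fixed disc, and let $p_\pm\in\calC$ satisfy $p_+-p_-=(a,2\mu)$. By \eqref{eq:Gloc} and the smoothness of $G$ away from the origin,
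\begin{equation}\label{eq:expand}
E\big[\eps^{-2}(\one_{p_++\eps A_+}-\one_{p_-+\eps A_-})\big]=\frac L2+\calE(A_+)+\calE(A_-)-\frac14G(a,2\mu)+O(\eps).
\end{equation}
The choice $A_\pm=B_*$, $p_+=(0,\mu)$, $p_-=(\pi,-\mu)$ gives an element of $\calF$. Therefore $M$, which is finite by Lemma \ref{lem:stream}, satisfies
\begin{equation}\label{eq:low}
M\ge\frac L2+2\calE(B_*)-\frac14G(\pi,2\mu)-C\eps\ge\frac L2-C.
\end{equation}

\begin{lemma}\label{lem:Riesz}
Let $\rho:\bbR^2\to[0,1]$ have compact support and integral $1/2$. Then $\calE(\rho)\le\calE(B_*)$, with equality only if $\rho$ is a translate of $\one_{B_*}$.
\end{lemma}

\begin{proof}
Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$. For a positive, radial, strictly decreasing and locally integrable kernel $\kappa$, the Riesz inequality states that $\int\rho\,(\kappa*\rho)\le\int\rho^*(\kappa*\rho^*)$, with equality only if $\rho$ is a translate of $\rho^*$ \cite[Theorems 3.7 and 3.9]{LL}. On any given disc, $-\log|\cdot|$ agrees with such a kernel up to an additive constant. So $\calE(\rho)\le\calE(\rho^*)$, with the same equality case. The potential $U:=U_{B_*}+U_{\rho^*}$ is radial, and it is strictly decreasing by the divergence theorem. Hence
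\[
\calE(B_*)-\calE(\rho^*)=\frac12\int\big(U-U|_{\partial B_*}\big)(\one_{B_*}-\rho^*)\,d\xi
\]
has a nonnegative integrand, and vanishes only if $\rho^*=\one_{B_*}$.
\end{proof}

\section{The variational problem}\label{sec:vari}

This section proves the following two propositions.

\begin{proposition}[Existence and concentration]\label{prop:conc}
The supremum $M$ is attained in $\Fc$. Every maximizer in $\calF$ belongs to $\Sc$ after a vertical translation and possibly a reflection in $x_2$. Every $\omega\in\Sc$ satisfies $I(\omega)=\|x_2\omega\|_1=\mu$ and
\begin{equation}\label{eq:conc}
\int\omega_\pm\,dx=\frac12,\qquad\int x_2\omega_\pm\,dx=\pm\frac\mu2,\qquad\diam\supp\omega_\pm\le C\eps .
\end{equation}
Moreover, $|x_2\mp\mu|\le C\eps$ and $\pm\psi[\omega]\ge L-C$ on $\supp\omega_\pm$.
\end{proposition}

\begin{proposition}[Euler--Lagrange equation]\label{prop:EL}
For $\omega\in\Sc$, define
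\begin{equation}\label{eq:W}
W:=-2\iint\partial_2G(x-y)\,\omega_+(x)\omega_-(y)\,dxdy,\qquad\phi:=\psi[\omega]-Wx_2 .
\end{equation}
Then $0<W\le C$, and there are $\gamma_\pm\ge L-C>0$ such that $\omega_\pm=\eps^{-2}\one_{\Omega_\pm}$, where
\[
\Omega_\pm:=\{\pm x_2>0,\ \pm\phi>\gamma_\pm\}\subset\supp\omega_\pm .
\]
The function $\omega(x-Wte_1)$ is a weak solution of \eqref{eq:Euler}.
\end{proposition}

\subsection{Existence and concentration}
We call $v=f_+-f_-$ a \emph{thin pair} if
\[
0\le f_\pm\le\eps^{-2},\qquad\int f_\pm\,dx=\frac12,\qquad\diam\supp f_\pm<\frac\mu2 .
\]
The two supports may lie anywhere in $\calC$, so $v$ need not belong to $\calF$.

\begin{lemma}[Sliding]\label{lem:slide}
Let $C_0:=\frac1{8\pi}\coth\frac\mu2$. Every thin pair $v$ satisfies
\[
E[v]\le M+C_0\big(|I(v)|-\mu\big)\quad\text{if }|I(v)|\ge\mu,\qquad\qquad E[v]<M\quad\text{if }|I(v)|<\mu .
\]
If $I(v)=\mu$, then a vertical translate of $v$ belongs to $\Fc$.
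\end{lemma}

\begin{proof}
After a reflection in $x_2$, we may assume $I(v)\ge0$. Let $g_\pm$ be the vertical translate of $f_\pm$ with $\int x_2g_\pm=0$. It is supported in $\{|x_2|<\mu/2\}$. Set $v_h:=g_+(\cdot-he_2)-g_-(\cdot+he_2)$. Then $I(v_h)=h$, the pair $v$ is a vertical translate of $v_{I(v)}$, and $v_\mu\in\Fc$. In particular $E[v_\mu]\le M$. In the formula
\[
E[v_h]=E[g_+]+E[g_-]-\iint G(x-y+2he_2)\,g_+(x)g_-(y)\,dxdy,
\]
only points with $s:=x_2-y_2\in(-\mu,\mu)$ contribute. If $h\ge\mu$, then $s+2h>\mu$, and \eqref{eq:Gmono} gives $\frac d{dh}E[v_h]\le C_0$. If $0\le h<\mu$, then $|s+2h|<s+2\mu$. Since $-G$ is strictly increasing in $|x_2|$, this gives $E[v_h]<E[v_\mu]$.
\end{proof}

\begin{lemma}[Peaks]\label{lem:peak}
There is a constant $C_1$ with the following property. If $\omega\in\calF$ and $E[\omega]\ge M-1$, then there are discs $B_\pm=B_\eps(q_\pm)$ such that
\[
\pm\psi[\omega]\ge L-C_1\quad\text{and}\quad|x_2|\le C_1\qquad\text{on }B_\pm .
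\]
\end{lemma}

\begin{proof}
Write $\psi=\psi[\omega]$, and take $C'$ from Lemma \ref{lem:stream} with $|\psi|\le L+C'$. By \eqref{eq:low}, we have $L-C\le2E[\omega]\le(L+C')\|\omega\|_1$, so $\int\omega_\pm\ge1/4$. The function $F_\pm:=(L+C'\mp\psi)+|x_2|$ is a sum of two nonnegative terms, and
\[
\int(F_+\omega_++F_-\omega_-)\,dx\le L+C'-2E[\omega]+\mu\le C .
\]
Hence $F_\pm(q_\pm)\le C$ at some point $q_\pm$. Since $|\nabla F_\pm|\le C/\eps$, we get $F_\pm\le C$ on $B_\eps(q_\pm)$.
\end{proof}

The next lemma is the main step. We fix $K:=C_0C_1+1$.

\begin{lemma}[Gathering]\label{lem:gather}
Let $\omega\in\calF$ with $E[\omega]\ge M-1$, and put
\[
D_\pm:=\{\pm\psi[\omega]\ge L-C_1-K\},\qquad m_\pm:=\frac12-\int_{D_\pm}\omega_\pm\,dx\ge0,\qquad m:=m_++m_- .
\]
Then
\[
\diam D_\pm\le C\eps\qquad\text{and}\qquad m\le M-E[\omega].
\]
Moreover, there is a thin pair $v$, supported in $\{|x_2|\le C_1+1\}$, such that
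\begin{equation}\label{eq:v}
\|v-\omega\|_1\le2m,\qquad\|x_2v\|_1\le\mu+C_1m,\qquad E[v]\ge E[\omega]+Km .
\end{equation}
\end{lemma}

\begin{proof}
For distinct $x,x'\in D_\pm$, the bound \eqref{eq:two} gives $\log_+\frac1{|x-x'|}\ge\log\frac1\eps-C>0$. Hence $\diam D_\pm\le C\eps$. Since $D_\pm\supset B_\pm$, it follows that $D_\pm\subset\{|x_2|\le C_1+1\}$.

We remove the stray vorticity $\beta_\pm:=\omega_\pm\one_{\calC\setminus D_\pm}$, whose mass is at most $m_\pm$. There is room for mass $m_\pm$ in $B_\pm$, because $\int_{B_\pm}(\eps^{-2}-\omega_\pm)\ge\pi-\frac12$. So we can choose $\alpha_\pm$ with
\[
0\le\alpha_\pm\le(\eps^{-2}-\omega_\pm)\one_{B_\pm},\qquad\int\alpha_\pm\,dx=m_\pm .
\]
Then $f_\pm:=\omega_\pm-\beta_\pm+\alpha_\pm$ takes values in $[0,\eps^{-2}]$, has mass $1/2$, and is supported in $D_\pm$. Thus $v:=f_+-f_-$ is a thin pair. The first two bounds in \eqref{eq:v} are immediate. By \eqref{eq:convex}, and since $L-C_1-K>0$ for small $\eps$,
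\begin{equation}\label{eq:gain}
E[v]-E[\omega]\ge\sum_\pm\int(\pm\psi[\omega])(\alpha_\pm-\beta_\pm)\,dx\ge(L-C_1)m-(L-C_1-K)m=Km .
\end{equation}
On the other hand $|I(v)|\le\mu+C_1m$, so Lemma \ref{lem:slide} gives $E[v]\le M+C_0C_1m$. By the choice of $K$, we conclude that $m\le M-E[\omega]$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:conc}}]
Apply Lemma \ref{lem:gather} to a maximizing sequence $\omega_n\in\calF$. The resulting thin pairs $v_n$ are supported in a fixed compact set, and they satisfy $\|x_2v_n\|_1\le\mu+o(1)$ and $E[v_n]\ge E[\omega_n]$. A weak-$*$ limit of a subsequence therefore belongs to $\calF$ and has energy $M$.

Now let $\omega$ be any maximizer in $\calF$. Lemma \ref{lem:gather} gives $m=0$. That is, $\omega_\pm$ has mass $1/2$ and is supported in the closed set $D_\pm$. So $\omega$ is itself a thin pair, and Lemma \ref{lem:slide} gives $\mu\le|I(\omega)|\le\|x_2\omega\|_1\le\mu$. By the last assertion of that lemma, a vertical translate of $\omega$ or of its reflection lies in $\Fc$.

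Consequently $\sup_{\Fc}E=M$, and the preceding paragraph applies to every $\omega\in\Sc$. For such $\omega$ we have $\int x_2(\omega_+-\omega_-)=\mu$ and $\int x_2(\omega_++\omega_-)=0$, which completes \eqref{eq:conc}. The last assertion follows from \eqref{eq:conc} and $\supp\omega_\pm\subset D_\pm$.
\end{proof}

\subsection{Deriving the Euler--Lagrange equation}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:EL}}]
In \eqref{eq:W} we have $x_2-y_2\ge\mu$ on the support of the integrand. So \eqref{eq:Gmono} gives $0<W\le C_0$.

\medskip\noindent\textbf{Step 1: First variation.}
Let $H:=\{x_2>0\}$. Let $\zeta$ vanish outside a bounded subset of $H$, with $\int\zeta=0$ and $0\le\omega_++\zeta\le\eps^{-2}$. Put $b:=I(\zeta)$ and
\[
\omega_t:=(\omega_++t\zeta)-\omega_-(\cdot-2tb\,e_2).
\]
For small $t>0$, the two terms live on opposite sides of the axis, each has mass $1/2$, and their absolute impulses are $\frac\mu2+tb$ and $\frac\mu2-tb$. Hence $\omega_t\in\calF$. We have
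\[
E[\omega_t]=E[\omega_++t\zeta]+E[\omega_-]-\iint G(x-y-2tb\,e_2)\,(\omega_++t\zeta)(x)\,\omega_-(y)\,dxdy,
\]
and the kernel in the last integral is evaluated away from its singularity. By maximality,
\begin{equation}\label{eq:var}
0\ge\frac d{dt}\Big|_{t=0^+}E[\omega_t]=\int\psi[\omega]\,\zeta\,dx-Wb=\int\phi\,\zeta\,dx .
\end{equation}

\noindent\textbf{Step 2: Patch structure.}
Let $\gamma_+$ be the minimum of $\phi$ on $\supp\omega_+$. By Proposition \ref{prop:conc}, $\gamma_+\ge L-C$. Suppose that $\omega_+<\eps^{-2}$ on a subset of $\Omega_+$ of positive measure. Then the same holds in $H\cap\{\phi>\gamma'\}$ for some $\gamma'>\gamma_+$. The open set $\{\phi<\gamma'\}$ meets $\supp\omega_+$, so it carries positive mass of $\omega_+$. Transferring a small mass from the latter set to the former gives a function $\zeta$ as in Step 1 with $\int\phi\zeta>0$, contrary to \eqref{eq:var}. Thus $\omega_+=\eps^{-2}$ a.e.\ in the open set $\Omega_+$, and so $\Omega_+\subset\supp\omega_+$.

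The rest of $\supp\omega_+$ lies in $\{\phi=\gamma_+\}$. The gradient of a Sobolev function vanishes a.e.\ on each level set \cite[Lemma 7.7]{GT}. Applying this twice to $\phi\in W^{2,2}_{\rm loc}$ gives $\omega=-\Delta\phi=0$ a.e.\ on $\{\phi=\gamma_+\}$. Hence $\omega_+=\eps^{-2}\one_{\Omega_+}$. The map $\omega\mapsto-\omega(x_1,-x_2)$ preserves $\Sc$ and $W$, and it yields the statement for $\omega_-$.

\medskip\noindent\textbf{Step 3: Traveling wave.}
The closures of $\Omega_\pm$ avoid the axis. So $\Psi:=\sum_\pm(\pm\phi-\gamma_\pm)\one_{\Omega_\pm}$ is Lipschitz, with $\nabla\Psi=\eps^2\omega\nabla\phi$. Therefore $\omega\,(u-We_1)=\omega\nabla^\perp\phi=\eps^{-2}\nabla^\perp\Psi$ is divergence free. This is the weak form of \eqref{eq:Euler} for $\omega(x-Wte_1)$.
\end{proof}

\section{Emergence of the vortex street}\label{sec:street}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:max}}]
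By Propositions \ref{prop:conc} and \ref{prop:EL}, only the three limits, the inclusion $p^\eps_\pm\in\Omega^\eps_\pm$, and simple connectedness remain. It suffices to prove them along an arbitrary sequence $\eps\to0$ with arbitrary $\omega\in\Sc$, and we omit the index $\eps$. We compute the centroids $p_\pm$ and the sets $A_\pm=(\Omega_\pm-p_\pm)/\eps$ in local lifts to $\bbR^2$. By \eqref{eq:conc}, $p_\pm$ has height $\pm\mu$, so $p_+-p_-=(a,2\mu)$ for some $a\in\bbT$. The sets $A_\pm$ have area $1/2$ and centroid $0$, and they lie in a fixed disc $B_\Lambda=B_\Lambda(0)$ with $\Lambda\ge1$.

\medskip\noindent\textbf{Step 1: Position and speed.}
Comparing \eqref{eq:expand} with \eqref{eq:low} gives
\[
\big(\calE(B_*)-\calE(A_+)\big)+\big(\calE(B_*)-\calE(A_-)\big)+\frac1{16\pi}\log\frac{\cosh2\mu+1}{\cosh2\mu-\cos a}\le C\eps .
\]
All three terms are nonnegative, the first two by Lemma \ref{lem:Riesz}. Hence $\calE(A_\pm)\to\calE(B_*)$ and $a\to\pi$ in $\bbT$. If we translate horizontally so that $p_+=(0,\mu)$, then $\Omega_+$ shrinks to $(0,\mu)$ and $\Omega_-$ to $(\pi,-\mu)$. By \eqref{eq:W},
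\[
W\to-\frac12\partial_2G(\pi,2\mu)=\frac1{8\pi}\tanh\mu .
\]

\noindent\textbf{Step 2: Shape.}
Any weak-$*$ limit point $\rho$ of $\one_{A_\pm}$ has values in $[0,1]$, integral $1/2$, centroid $0$, and energy $\calE(\rho)=\calE(B_*)$. By Lemma \ref{lem:Riesz}, $\rho=\one_{B_*}$. Thus $|A_\pm\triangle B_*|=1-2\int_{B_*}\one_{A_\pm}\to0$.

\medskip\noindent\textbf{Step 3: Simply connected cores.}
By symmetry it is enough to consider $A:=A_+$. For $|\xi|\le\Lambda$, let $V(\xi):=\phi(p_++\eps\xi)-\phi(p_+)$. By Proposition \ref{prop:EL}, $A$ is a superlevel set of $V$ in $B_\Lambda$. The regular part $R$ in \eqref{eq:Gloc}, the negative core, and the term $Wx_2$ each contribute $O(\eps)$ to $\nabla V$. So $\nabla V=\nabla U_A+O(\eps)$. Also,
\[
|\nabla U_A-\nabla U_{B_*}|(\xi)\le\frac1{2\pi}\int_{A\triangle B_*}\frac{d\xi'}{|\xi-\xi'|}\le C|A\triangle B_*|^{1/2}.
\]
Hence $V\to U_{B_*}-U_{B_*}(0)$ in $C^1(\overline{B_\Lambda})$. The limit is radial, with negative radial derivative away from the origin. With $r:=r_*/3$, we therefore have, for small $\eps$,
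\[
\min_{|\xi|\le r}V>\max_{2r\le|\xi|\le\Lambda}V,\qquad\qquad\xi\cdot\nabla V(\xi)<0\quad\text{for }r\le|\xi|\le\Lambda .
\]
Since $|A|>|B_{2r}|$, the set $A$ contains a point outside $B_{2r}$, and the first inequality gives $\overline{B_r}\subset A$. The second then shows that $A$ is star-shaped about $0$. So $\Omega_+$ is simply connected and contains $p_+$.
\end{proof}

\section{Compactness and stability}\label{sec:stab}

Both proofs use the following remark. Suppose that $v_n$ are supported in a fixed compact set, that $\|v_n\|_1\le1$ and $\|v_n\|_\infty\le\eps^{-2}$, and that $v_n$ converges weakly-$*$ to some $\omega$ in $\calO$ or in its reflection. Then
\begin{equation}\label{eq:strong}
\|v_n-\omega\|_1\to0 .
\end{equation}
Indeed, Theorem \ref{thm:max} gives $\|v_n\|_2^2\le\eps^{-2}=\|\omega\|_2^2$, so the convergence is strong in $L^2$.

\subsection{Compactness in $L^1$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:compact}}]
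After multiplication by constants tending to $1$, we may assume $\omega_n\in\Fc$. As in the proof of Proposition \ref{prop:conc}, a subsequence of the associated thin pairs $v_n$ converges weakly-$*$ to a maximizer $\omega\in\calF$. By \eqref{eq:strong} and \eqref{eq:v}, $\omega_n\to\omega$ in $L^1$. Since $\omega$ has compact support and $\|x_2\omega_n\|_1\le\mu=\|x_2\omega\|_1$, we also have $x_2\omega_n\to x_2\omega$ in $L^1$. Hence $\omega\in\Fc$.
\end{proof}

\subsection{Conditional stability}
Put $N:=L/(2C_0)=2c_0|\log\eps|$ and $Q:=\{|x_2|\le N\}$.

\begin{lemma}\label{lem:rigid}
Let $\omega$ be supported in $Q$ and satisfy the conditions defining $\calF$, except that the bound on $\|x_2\omega\|_1$ is $\mu+1$. If $I(\omega)=\mu$ and $E[\omega]=M$, then $\omega\in\calO$.
\end{lemma}

\begin{proof}
The absolute impulse enters Lemmas \ref{lem:stream} and \ref{lem:peak} only through additive constants, so they apply to $\omega$ with a larger $C_1$. Construct $D_\pm,m,\alpha_\pm,\beta_\pm$ and the thin pair $v$ as in Lemma \ref{lem:gather}, now with $K:=C_0(2C_1+1)+1$. Write $\psi=\psi[\omega]$ and $T:=L-C_1-C_0C_1>1$. Then
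\[
\pm\psi-C_0|x_2|\ge T\quad\text{on }B_\pm,\qquad\qquad\pm\psi+C_0|x_2|\le T-1\quad\text{on }Q\setminus D_\pm .
\]
The first bound is Lemma \ref{lem:peak}. Where $|x-q_\pm|\le1$, the second follows from $|x_2|\le C_1+1$ and the choice of $K$. Elsewhere in $Q$, \eqref{eq:two} with $x'=q_\pm$ gives $\pm\psi(x)\le C$, while $C_0|x_2|\le L/2$.

Since $I(\omega)=\mu$, Lemma \ref{lem:slide} gives $E[v]\le M+C_0\sum_\pm\int|x_2|(\alpha_\pm+\beta_\pm)$. Together with the first inequality in \eqref{eq:gain}, this yields $0\ge Tm-(T-1)m=m$. So $\omega$ is a thin pair with impulse $\mu$ and energy $M$, and Lemma \ref{lem:slide} shows that $\omega\in\calO$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
We use the standard facts that the solution is continuous in time with values in $L^1$, and that it conserves $E$, $I$ and its distribution function; see \cite{BD} for the Cauchy problem on $\calC$.

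Suppose that $t\in J$, $\omega\in\Sc$, and $w$ is a translate of $\theta(t)$ with $\|w-\omega\|_1<1/N<1$. Then the supports of $w$ and $\omega$ meet, so both lie in $Q$. Hence $\|x_2w\|_1\le\mu+1$, and the bound on the stream functions gives $|E[w]-M|\le(L+C)\|w-\omega\|_1$.

If the theorem fails, then by continuity there are $\sigma\in(0,1/N)$, solutions $\theta_n$ as in the statement, and times $t_n\in J_n$ such that $d(\theta_n(0))\to0$ and $d(\theta_n(t_n))=\sigma$. Apply the preceding paragraph at the times $0$ and $t_n$. By the conservation laws, suitable translates $w_n$ of $\theta_n(t_n)$ satisfy
\[
\supp w_n\subset Q,\qquad\|x_2w_n\|_1\le\mu+1,\qquad I(w_n)\to\mu,\qquad E[w_n]\to M .
\]
By Lemma \ref{lem:rigid}, a subsequence converges weakly-$*$ to an element of $\calO$. Then \eqref{eq:strong} gives $\sigma=d(w_n)\to0$, a contradiction.
\end{proof}

\end{document}
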